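# A sharp Yamada–Watanabe criterion for McKean–Vlasov equations with law-dependent diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalinin, Meyer-Brandis and Proske proved strong well-posedness for McKean–Vlasov equations in which the $i$-th row of the diffusion depends only on the $i$-th coordinate, and not on the law. We extend their theorem to random coefficients and to rows that also depend on the law and on other coordinates. Our hypothesis is one integral condition on three moduli of continuity, and we show that uniqueness can fail whenever it is violated. We also find the threshold for $W_p$-Lipschitz coefficients, $p>1$, and double their pathwise Lyapunov exponent.

## 1. Introduction

Consider the equation in $\mathbb R^m$

$$dX_t=b(t,X_t,\mathcal L(X_t))\,dt+\sigma(t,X_t,\mathcal L(X_t))\,dB_t,\qquad X_0=\xi, \tag{1}$$

with no ellipticity assumption. Write $W_p$ for the Wasserstein distance and $\rho$ for a modulus of continuity of $\sigma$ in the state variable.

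**Known results.** For classical SDEs, Yamada and Watanabe [13] proved pathwise uniqueness when $\int_0\rho^{-2}\,dr=\infty$ and each row of $\sigma$ depends only on its own coordinate. For general matrices, $\rho(r)=r\sqrt{\log(1/r)}$ suffices [11], but $r\log(1/r)$ does not [10].

Kalinin, Meyer-Brandis and Proske [4, §3.4] proved strong well-posedness of (1) for deterministic coefficients under the coordinatewise Yamada–Watanabe condition. They assume that $\sigma$ is independent of the law and vanishes at the origin, and that $b$ is one-sided Lipschitz. Related results for law-independent $\sigma$ are in [1, 3].

For law-dependent $\sigma$, the sequel [5] proves uniqueness under an $L^2$-Osgood condition, which for a modulus $\rho$ requires $\int_0 r\rho^{-2}\,dr=\infty$. It proves existence for Lipschitz $\sigma$. A Perron–Nagumo criterion is given in [8].

In the other direction, Bergerhausen, Nikolaev and Prömel [2] recently showed that uniqueness can fail when $\sigma$ is $W_1$-Lipschitz in the law and $\rho(r)=r^\alpha$ with $\frac12<\alpha<1$. This leaves a gap between $r\sqrt{\log(1/r)}$ and the Hölder moduli.

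**What is new.** We close this gap by improving both sides. For scalar equations with Lipschitz drift and Lipschitz dependence on the law, the outcome is as follows.

| Dependence on the law | Condition on $\rho$ | Status |
|---|---|---|
| $b$ only, in $W_1$ | $\int_0\rho^{-2}\,dr=\infty$ | sufficient [1, 4] |
| $b$ and $\sigma$, in $W_1$ | $\int_0\rho^{-1}\,dr=\infty$ | necessary and sufficient; both directions new |
| $b$, or $b$ and $\sigma$, in $W_p$, $p>1$ | $\int_0 r\rho^{-2}\,dr=\infty$ | necessary and sufficient; necessity new |

"Necessary" means that if the condition fails, some equation in the class has two solutions. The second row is a special case of Theorems 1 and 2, which allow any dimension and arbitrary concave moduli.

## 2. Results

Fix $T>0$ and a filtered probability space satisfying the usual conditions, with a $d$-dimensional Brownian motion $B$. Let $\mathcal P_1$ be the set of probability measures on $\mathbb R^m$ with finite first moment. The coefficients may be random: $b(\cdot,x,\mu)$ and $\sigma(\cdot,x,\mu)$ are progressively measurable for each $(x,\mu)\in\mathbb R^m\times\mathcal P_1$. We write $\sigma_i$ for the $i$-th row of $\sigma$, use $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, and set $\operatorname{sgn}0=0$.

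A *modulus* is a continuous, nondecreasing, concave function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. It is subadditive, $\varphi(r)/r$ is nonincreasing, and

$$\varphi(r)\le \frac{\varphi(a)}{a}(r+a)\qquad(r\ge0,\ a>0). \tag{2}$$

Fix moduli $\kappa,\rho,\eta$ with $\eta\not\equiv0$, an integrable function $\ell:[0,T]\to[1,\infty)$, and a partition $\{1,\dots,m\}=I\cup J$. Either part may be empty. For two points $(x,\mu)$ and $(x',\mu')$ put

$$y=x-x',\quad y_J=(y_j)_{j\in J},\quad w=W_1(\mu,\mu'),\quad \Delta b=b(t,x,\mu)-b(t,x',\mu'),$$

and define $\Delta\sigma$ likewise. We assume the following, outside one null set.

* **(H0)** $b$ and $\sigma$ are continuous in $x$. For every $N$, the process $G_N(t)=\sup_{|x|\le N}\big(|b(t,x,\delta_0)|+|\sigma(t,x,\delta_0)|^2\big)$ satisfies $E\int_0^TG_N\,dt<\infty$.
* **(H1)** For all $i$, $\ \operatorname{sgn}(y_i)\,\Delta b_i\le\ell(t)\,\kappa(|y|+w)$.
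* **(H2)** For $j\in J$, $\ |\Delta\sigma_j|\le\ell(t)^{1/2}\big(\rho(|y_j|)+\eta(|y_J|+w)\big)$.
* **(H3)** For $i\in I$, every $N$ and $|x|,|x'|\le N$, $\ |\Delta\sigma_i|^2\le\ell_N(t)\rho_N(|y_i|)^2$. Here $\ell_N\ge0$ is integrable, and $\rho_N$ is continuous, nondecreasing and positive on $(0,\infty)$, with $\int_0^1\rho_N^{-2}\,dr=\infty$.

By (H1) and continuity in $x$, we have $|\Delta b_i|\le\ell\kappa(w)$ when $x=x'$. So the coefficients are continuous in $(x,\mu)$, and hence jointly measurable.

Our criterion is

$$\boxed{\ \int_0^1\frac{r\,dr}{r\kappa(r)+\rho(r)\eta(r)+\eta(r)^2}=\infty.\ } \tag{$*$}$$

A *solution* is a continuous adapted process satisfying (1), with $E|X_t|<\infty$ for each $t$ and $\int_0^T(|b|+|\sigma|^2)\,dt<\infty$ a.s. along $X$. It is *$L^1$-bounded* if $\sup_tE|X_t|<\infty$.

A *flow* is a Borel map $\mu:[0,T]\to\mathcal P_1$. It is *bounded* if its first moments are bounded. The marginal laws of a continuous integrable process form a flow [4, §2.1]. The *frozen equation* for $\mu$ is (1) with $\mu_t$ in place of $\mathcal L(X_t)$.

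**Theorem 1 (well-posedness).** *Assume (H0)–(H3) and $(*)$, and let $\xi$ be integrable and $\mathcal F_0$-measurable.*

*(a) Equation (1) has exactly one $L^1$-bounded solution $X^\xi$.*

*(b) Let $\mu^0$ be a bounded flow, let $X^n$ solve the frozen equation for $\mu^{n-1}$, and put $\mu^n_t=\mathcal L(X^n_t)$. Then $\sup_tE|X^n_t-X^\xi_t|\to0$.*

*(c) If $\xi_n\to\xi$ in $L^1$, then $\sup_tE|X^{\xi_n}_t-X^\xi_t|\to0$.*

*(d) If the coefficients are deterministic, then $X^\xi$ is a strong solution, and every solution is $L^1$-bounded.*

The setting of [4, §3.4] is covered by taking $J=\emptyset$, $\kappa(r)=\eta(r)=r$ and $\rho=0$. Even for $J=\emptyset$, Theorem 1 gives more. It yields existence for random coefficients and Osgood drifts, and it drops the assumption $\sigma(\cdot,0)=0$. Part (d) removes the integrability proviso ("relative to $\Theta$") from the uniqueness assertion of that theorem.

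For the converse, put $\bar\kappa=\kappa\wedge1$, $\bar\eta=\eta\wedge1$ and $\bar\rho(r)=\min\{\rho(r),\sqrt r,1\}$. These are again moduli.

**Theorem 2 (necessity).** *Let $\kappa,\rho,\eta$ be any moduli with $\eta\not\equiv0$ for which $(*)$ fails. The scalar equation*

$$dX_t=\bar\kappa(EX_t^+)\,dt+\big(\bar\rho(|X_t|)+\bar\eta(EX_t^+)\big)\,dB_t,\qquad X_0=0,$$

*satisfies (H0)–(H3) with $J=\{1\}$ and $\ell=1$. Besides $X\equiv0$, it has a strong solution with $EX_t^+>0$ for all $t\in(0,T]$. Thus pathwise uniqueness and uniqueness in law both fail.*

For example, suppose that near zero

$$\rho\asymp r\log^\alpha(1/r),\qquad \eta\asymp r\log^\beta(1/r),\qquad \kappa\asymp r\log^\gamma(1/r),$$

with $\alpha,\beta,\gamma\ge0$. The class is then well posed exactly when $\max\{\alpha+\beta,\,2\beta,\,\gamma\}\le1$. In particular, each row of $\sigma$ may be log-Lipschitz in its own coordinate and Lipschitz in all other coordinates and in the law. We make no claim of necessity for the subclass of law-independent equations.

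The next theorem shows that the use of $W_1$ is essential.

**Theorem 3 (the threshold for $W_p$).** *Let $p>1$ and let $\rho$ be a modulus.*

*(a) If $\int_0^1r\rho^{-2}\,dr<\infty$, then the scalar equation*
$$dX_t=(1\wedge\|X_t\|_{L^p})\,dt+\bar\rho(|X_t|)\,dB_t,\qquad X_0=0,$$
*has a nonzero strong solution besides $X\equiv0$.*

*(b) If $\int_0^1r\rho^{-2}\,dr=\infty$, then pathwise uniqueness holds for $\xi\in L^p$ and all bounded coefficients with $|\Delta b|\le C(|y|+W_p(\mu,\mu'))$ and $|\Delta\sigma|\le\rho(|y|)+CW_p(\mu,\mu')$.*

Finally, we improve the pathwise stability result of [4, §3.3]. Write $|y|_1=\sum_i|y_i|$.

**Theorem 4 (pathwise exponent).** *Work on $[0,\infty)$. Suppose that all rows of $\sigma$ satisfy (H3) on every finite horizon, and that*
$$\sum_i\operatorname{sgn}(y_i)\Delta b_i\le\gamma(t)|y|_1+\lambda_tw.$$
*Here $\gamma$ is deterministic and locally integrable, and $\lambda\ge0$ is progressive with $A(t)=E\int_0^t\lambda_s\,ds<\infty$. Put $\Gamma(t)=\int_0^t\gamma\,ds+A(t)$. If $Y$ is the difference of two solutions and $E|Y_t|$ is locally bounded, then*

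$$P\Big(\sup_{t\ge0}\frac{e^{-\Gamma(t)}|Y_t|_1}{(1+A(t))^2}>c\Big)\le\frac{2E|Y_0|_1}{c}\qquad(c>0).$$

Conditions (C.7) and (C.9) of [4] give $\limsup_{t\to\infty} t^{-\alpha}\Gamma(t)\le\hat\lambda<0$ and $A(t)=O(t)$. Theorem 4 then yields
$$\limsup_{t\to\infty} t^{-\alpha}\log|Y_t|\le\hat\lambda\quad\text{a.s.},$$
where [4] obtains $\hat\lambda/2$. The equation $dX_t=\gamma(t)X_t\,dt$ shows that $\hat\lambda$ is optimal.

## 3. The main estimate

Put

$$f(r)=\frac{\kappa(r)}r+\frac{\eta(r)}r\cdot\frac{\rho(r)+\eta(r)}r .$$

This function is positive and nonincreasing, and $(*)$ says that $\int_0^1\frac{dr}{rf(r)}=\infty$. We work at the scales in

$$\mathcal H=\big\{h:\ 0<h\le\min(1,\eta(1)^4),\ \ f(h^2)\le h^{-1/2}\big\}.$$

Constants $C$ may change from line to line. They never depend on $h$ or on the localisation level $N$.

We use the Yamada–Watanabe functions [13]. Given $\rho_N$ as in (H3) and $\varepsilon>0$, there is an even convex $\psi\in C^2(\mathbb R)$ with

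$$|v|-\varepsilon\le\psi(v)\le|v|,\qquad|\psi'|\le1,\qquad\psi''(v)\rho_N(|v|)^2\le\varepsilon. \tag{3}$$

To construct it, set $\psi(0)=\psi'(0)=0$. On $(0,\infty)$, let $\psi''$ be a continuous probability density that is compactly supported in $(0,\varepsilon)$ and bounded by $\varepsilon\rho_N^{-2}$.

The new ingredient is a test function for the rows in $J$. Suppose each row has Lipschitz constant $L$ in its own coordinate and $K\le L$ in everything else. An $L^2$ estimate gives the growth rate $L^2$. Rounding the $\ell^1$-norm at relative scale $K/L$ reduces the rate to $KL$.

**Lemma 5.** *For $h\in\mathcal H$ and $N\ge1$ there are $V\in C^2(\mathbb R^m)$ and a function $g\ge0$ with $\int_0^Tg\,dt\le h$ such that $|y|\le V(y)\le2m(h+|y|)$ and, whenever $|x|,|x'|\le N$,*

$$DV(y)\cdot\Delta b+\tfrac12\operatorname{tr}\big(\Delta\sigma^\top D^2V(y)\Delta\sigma\big)\le Cf(h^2)\ell(t)\Big(1+\frac wh\Big)^2(h+|y|)+g(t).$$

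*The constant $C$ depends only on $m$.*

*Proof.* Set

$$K=\frac{\eta(h^2)}{h^2},\qquad L=\frac{\rho(h^2)+\eta(h^2)}{h^2},\qquad\delta=\frac KL\le1.$$

We have $K\ge\eta(1)$ and $KL\le f(h^2)\le h^{-1/2}$. Therefore $\delta=K^2/(KL)\ge\eta(1)^2h^{1/2}\ge h$.

Take $\psi$ from (3) with $\varepsilon=h/(m(1+\|\ell_N\|_{L^1}))$, and define

$$Q=(h^2+|y_J|^2)^{1/2},\qquad V_j=(y_j^2+\delta^2Q^2)^{1/2},\qquad V=\sum_{i\in I}\big(h+\psi(y_i)\big)+\sum_{j\in J}V_j.$$

The bounds on $V$ are immediate.

*Drift.* For $i,j\in J$ we have $\partial_iV_j=(\mathbf 1_{i=j}+\delta^2)y_i/V_j$. Hence, for every $i\in I\cup J$, $\partial_iV=c_i\operatorname{sgn}(y_i)$ with $0\le c_i\le m+1$. By (H1) and (2) with $a=h^2$,

$$DV\cdot\Delta b\le m(m+1)\,\ell f(h^2)(|y|+w+h).$$

This has the required form, since $|y|+w+h\le(1+w/h)(h+|y|)$.

*Rows in $I$.* By (H3) and (3), these contribute at most $g=m\varepsilon\ell_N$.

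*Rows in $J$.* Put $q=4+w/h$. By (H2), (2) and $Lh^2\le L\delta h=Kh$,

$$\ell^{-1/2}|\Delta\sigma_j|\le L(|y_j|+h^2)+K(|y_J|+w+h^2)\le L\big(|y_j|+\delta(|y_J|+w+2h)\big)\le qLV_j. \tag{4}$$

Write $V_j=|z|$ with $z=(y_j,\delta y_J,\delta h)$. Let $\Pi$ be the orthogonal projection onto $z^\perp$. The first basis vector satisfies $|\Pi e_1|^2=1-y_j^2/V_j^2=\delta^2Q^2/V_j^2$. So for $v\in\mathbb R^m$,

$$v^\top D^2V_j\,v=\frac{|\Pi(v_j,\delta v_J,0)|^2}{V_j}\le\frac{2\delta^2Q^2}{V_j^3}\,v_j^2+\frac{2\delta^2}{V_j}\,|v_J|^2.$$

Apply this to the columns of $\Delta\sigma$. Using (4) and $\delta Q\le V_i\le\sqrt2\,Q$ for $i\in J$, we get

$$\tfrac12\operatorname{tr}(\Delta\sigma^\top D^2V_j\Delta\sigma)\le(1+2m)\,\ell q^2L^2\,\frac{\delta^2Q^2}{V_j}\le(1+2m)\,\ell q^2\,KL\,Q.$$

Sum over $j$, and use $KL\le f(h^2)$ and $Q\le h+|y|$. ∎

**Corollary 6.** *Let $X,X'$ be $L^1$-bounded solutions of the frozen equations for bounded flows $\mu,\mu'$, possibly with different initial values. Put $u(t)=E|X_t-X'_t|$ and $w(t)=W_1(\mu_t,\mu'_t)$. Then for $h\in\mathcal H$ and $s\le t$,*

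$$u(t)\le C(u(s)+h)+Cf(h^2)\int_s^t\ell\,\Big(1+\frac wh\Big)^2(h+u)\,dr. \tag{5}$$

*Proof.* Let $\tau_N=\inf\{r\ge s:|X_r|\vee|X'_r|\ge N\}$. Apply Itô's formula to $V(X-X')$ on $[s,t\wedge\tau_N]$. By Lemma 5, $E|X_{t\wedge\tau_N}-X'_{t\wedge\tau_N}|$ is at most the right side of (5). That bound does not depend on $N$, so Fatou's lemma gives (5). ∎

The next lemma takes the place of Bihari's inequality. It is the only place in the proof of Theorem 1 where $(*)$ is used.

**Lemma 7.** *Assume $(*)$. Then $\mathcal H$ contains arbitrarily small numbers. Moreover, let $u_n,w_n\ge0$ be uniformly bounded Borel functions on $[0,T]$ such that:*

* *$u_n(0)\to0$, and $\limsup_nw_n\le\limsup_nu_n$ pointwise;*
* *for each $h\in\mathcal H$, the pair $(u_n,w_n)$ satisfies (5) for all $s\le t$, with a fixed $C$ and an additive error $\varepsilon_n(h)$ that tends to $0$ as $n\to\infty$.*

*Then $u_n\to0$ uniformly. The same holds for double sequences as both indices tend to infinity.*

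*Proof.* We may assume $C\ge1$. Put $D=3C$ and $h_k=D^{-k}$. Since $f$ is nonincreasing,

$$\int_{h_{k+1}^2}^{h_k^2}\frac{dr}{rf(r)}\le\frac{2\log D}{f(h_k^2)}.$$

Hence $\sum_k1/f(h_k^2)=\infty$. For large $k$ with $h_k\notin\mathcal H$, the $k$-th term is less than $h_k^{1/2}$, and these bounds are summable. Therefore the numbers

$$d_k=\frac{\mathbf 1_{\{h_k\in\mathcal H\}}}{2(1+D)^3f(h_k^2)}$$

satisfy $\sum_kd_k=\infty$. This proves the first claim.

Let $u=\limsup_nu_n$. Then $u(0)=0$, and by the reverse Fatou lemma $u$ satisfies (5) with $w=u$. We claim that for $k\ge1$,

$$u(s)\le h_k\ \text{ and }\ \int_s^t\ell\,dr\le d_k\quad\Longrightarrow\quad u\le h_{k-1}\text{ on }[s,t]. \tag{6}$$

If $d_k=0$, then $t=s$ and there is nothing to prove. Otherwise put $h=h_k$, and let $F(r)$ be the right side of (5) with upper limit $r$. Then $F$ is continuous, $u\le F$, and $F(s)\le2Ch<Dh$. If $F$ first reached $Dh$ at some $r\le t$, we would have

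$$F(r)\le2Ch+Cf(h^2)\,h(1+D)^3d_k=\tfrac52Ch<Dh,$$

a contradiction. This proves (6).

Given $k$, choose $k'$ with $d_{k+1}+\dots+d_{k'}\ge\int_0^T\ell\,dr$. Split $[0,T]$ into consecutive, possibly degenerate, intervals on which $\int\ell$ is at most $d_{k'},d_{k'-1},\dots,d_{k+1}$ respectively. Starting from $u(0)=0$, repeated use of (6) gives $u\le h_k$ on $[0,T]$. As $k$ is arbitrary, $u\equiv0$.

Thus $u_n\to0$ and $w_n\to0$ pointwise. By (5) with $s=0$ and dominated convergence,

$$\limsup_n\sup_tu_n(t)\le Ch+Chf(h^2)\|\ell\|_{L^1}\le C(1+\|\ell\|_{L^1})\sqrt h.$$

Let $h\to0$ in $\mathcal H$. The proof for double sequences is identical. ∎

## 4. Moment bounds

**Lemma 8.** *Let $R\ge0$ and $a\ge1$. There is $U\in C^2(\mathbb R^m)$ with $1+|x|\le CU(x)$ and $U(x)\le a+C|x|$ such that, for all $x$, all $\mu\in\mathcal P_1$ and all $|z|\le R$,*

$$\big[DU\cdot b+\tfrac12\operatorname{tr}(\sigma^\top D^2U\sigma)\big](t,x,\mu)\le C\Big(\ell(t) U(x)+G_{R+1}(t)+|b(t,z,\mu)|+\frac{|\sigma(t,z,\mu)|^2}a\Big).$$

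*Here $C$ may depend on $R$ but not on $a$.*

*Proof.* Choose an even convex $\phi\in C^2(\mathbb R)$ with $\phi=0$ on $[-R,R]$, $\phi''\le2$, and $|\phi'|=1$ outside $[-R-1,R+1]$. Put

$$U_J=\Big(a^2+\sum_{j\in J}\phi(x_j)^2\Big)^{1/2},\qquad U=U_J+\sum_{i\in I}\phi(x_i).$$

The bounds on $U$ are clear, and likewise $1+|x_J|\le CU_J$.

We have $|\partial_iU|\le1$. Where $\partial_iU\ne0$, we have $|x_i|>R$, so $\partial_iU$ has the sign of $x_i-z_i$. By (H1) and (2),

$$\partial_iU\,b_i(t,x,\mu)\le|b(t,z,\mu)|+C\ell(1+|x|).$$

For $i\in I$, (H3) gives $\sigma_i(t,x,\mu)=\sigma_i(t,x_ie_i,\delta_0)$. Hence $\frac12\phi''(x_i)|\sigma_i|^2\le G_{R+1}$.

Since $\phi'^2+\phi\phi''\le3$, we have $v^\top D^2U_J\,v\le3|v_J|^2/U_J$. For $j\in J$, (H2) gives
$$|\sigma_j(t,x,\mu)|^2\le2|\sigma_j(t,z,\mu)|^2+C\ell U_J^2.$$
Adding these estimates and using $U_J\ge a$ proves the lemma. ∎

Let $X$ solve the frozen equation for any flow $\mu$, and let $z:[0,T]\to\mathbb R^m$ be continuous with $|z|\le R$. Itô's formula for $e^{-C\int_0^t\ell}\,U(X_t)$, localisation and Fatou's lemma give

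$$E|X_t|\le C\Big(a+E|\xi|+E\int_0^t\Big(|b(s,z_s,\mu_s)|+\frac{|\sigma(s,z_s,\mu_s)|^2}a\Big)ds\Big). \tag{7}$$

Now suppose that $\mu$ is bounded. Put $M(s)=\int|x|\,\mu_s(dx)$ and take $R=0$. The hypotheses give

$$|b(s,0,\mu_s)|\le G_1+C\ell(1+M),\qquad|\sigma(s,0,\mu_s)|^2\le2G_1+C\ell(1+M^2).$$

Choose $a=(1+\int_0^t\ell M^2\,ds)^{1/2}$ in (7). The Cauchy–Schwarz inequality yields

$$(E|X_t|)^2\le C\Big(1+(E|\xi|)^2+\int_0^t\ell M^2\,ds\Big). \tag{8}$$

## 5. Proof of Theorem 1

**Step 1: the frozen equation.** Let $\mu$ be a bounded flow. Every solution of its frozen equation is $L^1$-bounded by (8). Uniqueness follows from Corollary 6 and Lemma 7.

For existence we use Euler approximations, following Krylov [7]. Omit $\mu_t$ from the notation. By (H0)–(H3), the process $\bar G_N=\sup_{|x|\le N}(|b|+|\sigma|^2)$ is integrable on $[0,T]\times\Omega$. Define

$$Z^n_t=\xi+\int_0^tb(s,\hat Z^n_s)\,ds+\int_0^t\sigma(s,\hat Z^n_s)\,dB_s,\qquad\hat Z^n_s=Z^n_{\lfloor ns\rfloor/n}.$$

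Fix $N$ and let $\tau^n=\inf\{t:|Z^n_t|\ge N\}$. With $\beta_n(s)=E\int_{\lfloor ns\rfloor/n}^s\bar G_N\,dr$, we have

$$E\big[|Z^n_s-\hat Z^n_s|;\,s<\tau^n\big]\le\beta_n(s)+\beta_n(s)^{1/2}\to0.$$

For each time and sample point, the coefficients are uniformly continuous on $\{|x|\le N\}$. Dominated convergence therefore gives

$$E\int_0^{T\wedge\tau^n}\Big(|b(s,\hat Z^n_s)-b(s,Z^n_s)|+|\sigma(s,\hat Z^n_s)-\sigma(s,Z^n_s)|^2\Big)ds\to0. \tag{9}$$

Consider Itô's formula for a fixed $C^2$ function, up to time $\tau^n$. By (9) and Cauchy–Schwarz, replacing $\hat Z^n$ by $Z^n$ in the $ds$-terms causes an error that tends to zero in $L^1(ds\otimes P)$.

Apply this first to $U$ from Lemma 8, with $R=0$ and $a=1$. As in (7), we obtain $\limsup_nE|Z^n_{T\wedge\tau^n}|\le C'$, with $C'$ independent of $N$. Hence

$$\limsup_nP(\tau^n\le T)\le C'/N. \tag{10}$$

Next apply it to $V(Y^{n,k})$, where $Y^{n,k}$ is $Z^n-Z^k$ stopped at $\tau^n\wedge\tau^k$. The functions $u_{n,k}(t)=E|Y^{n,k}_t|$ are bounded by $2N$ and vanish at $0$. By Lemma 5 they satisfy (5) with $w=0$, up to errors $\varepsilon_{n,k}(h)\to0$. Lemma 7 gives $u_{n,k}\to0$ uniformly.

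Stopping the same computation when $|Y^{n,k}|$ first reaches $\epsilon>0$ gives

$$\epsilon\,P\big(\sup_t|Y^{n,k}_t|\ge\epsilon\big)\le Ch+Cf(h^2)\int_0^T\ell\,(h+u_{n,k})\,dr+\varepsilon_{n,k}(h).$$

The upper limit of the right side is at most $C\sqrt h$, and $h\in\mathcal H$ can be taken arbitrarily small. Together with (10), this shows that $(Z^n)$ is Cauchy in probability for the uniform norm.

Let $Z$ be the limit, which is continuous and adapted. Along a subsequence, $\hat Z^n\to Z$ uniformly a.s. By dominated convergence along each path,

$$\int_0^T\big(|b(s,\hat Z^n_s)-b(s,Z_s)|+|\sigma(s,\hat Z^n_s)-\sigma(s,Z_s)|^2\big)ds\to0\quad\text{a.s.}$$

So $Z$ solves the frozen equation.

**Step 2: existence and (b).** We pass to upper limits, as in Yamada's treatment of successive approximations [12]. The iterates $X^n$ exist by Step 1. Let $M_n(t)$ be the first moment of $\mu^n_t$. By (8), there is $C_1$ with $M_n(t)^2\le C_1+C_1\int_0^t\ell M_{n-1}^2\,ds$. By induction,

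$$M_n(t)^2\le\max\big(C_1,\sup M_0^2\big)\,e^{C_1\int_0^t\ell\,ds}.$$

So the functions $u_{n,k}(t)=E|X^n_t-X^k_t|$ are uniformly bounded. They satisfy (5) with $w_{n,k}=W_1(\mu^{n-1},\mu^{k-1})\le u_{n-1,k-1}$. By Lemma 7, $u_{n,k}\to0$ uniformly. Thus $\mu^n$ converges uniformly in $W_1$ to a bounded flow $\mu$.

Let $X$ solve the frozen equation for $\mu$. Corollary 6 and Lemma 7, applied to $X^n$ and $X$, give $\sup_tE|X^n_t-X_t|\to0$. Therefore $\mathcal L(X_t)=\mu_t$, and $X$ solves (1).

**Step 3: uniqueness and (c).** Two $L^1$-bounded solutions of (1) satisfy (5) with $w\le u$. Lemma 7 gives uniqueness. If $\xi_n\to\xi$ in $L^1$, then (8) and Gronwall's inequality bound the first moments of $X^{\xi_n}$ uniformly. Lemma 7 then gives (c).

**Step 4: proof of (d).** For deterministic coefficients, all the approximations above are adapted to the augmented filtration of $(\xi,B)$. So $X^\xi$ is strong.

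Let $X$ be any solution, and put $\mu_t=\mathcal L(X_t)$. By the definition of a solution, almost every sample path $z$ of $X$ is continuous and satisfies
$$\int_0^T\big(|b(s,z_s,\mu_s)|+|\sigma(s,z_s,\mu_s)|^2\big)ds<\infty.$$
Fix one such path. Inequality (7), with this $z$, $R=\max|z|$ and $a=1$, shows that $X$ is $L^1$-bounded. ∎

## 6. Proofs of Theorems 2 and 3

The strategy of combining a spreading estimate with Schauder's theorem is taken from [2]. We run it along a sequence of scales, with estimates that are sharp enough to reach the thresholds.

Let $\kappa,\rho,\eta$ be moduli bounded by $1$, with $\rho(r)\le\sqrt r$. Here $\eta\equiv0$ is allowed. For continuous $g:[0,T]\to[0,\infty)$, let $X^g$ be the unique strong solution of

$$dX_t=\kappa(g(t))\,dt+\big(\rho(|X_t|)+\eta(g(t))\big)\,dB_t,\qquad X_0=0.$$

It exists by Theorem 1 with $J=\emptyset$, since the diffusion coefficient is $\frac12$-Hölder in $x$. Fix $p\ge1$ and put $\Phi g(t)=\|(X^g_t)^+\|_{L^p}$. This function is nondecreasing because $X^g$ is a submartingale.

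**Lemma 9.** *Suppose there are $h_n\in(0,1]$ for $n\ge0$, and $\tau_n>0$ for $n\ge1$ with $\sum_n\tau_n<\infty$, such that*

$$g\ge h_n\text{ on }[s,s+\tau_n]\subset[0,T]\quad\Longrightarrow\quad\Phi g(s+\tau_n)\ge h_{n-1}. \tag{11}$$

*Then $\Phi$ has a fixed point that is positive on $(0,T]$.*

*Proof.* Put $t_n=\sum_{k>n}\tau_k$, and choose $n_0$ with $t_{n_0}\le T$. Let $\mathcal K$ be the set of continuous nondecreasing $g\ge0$ with $g(t_n)\ge h_n$ for all $n\ge n_0$. This set is closed and convex, and it contains the constant $1$. Its elements are positive on $(0,T]$.

Applying (11) on $[t_{n+1},t_n]$ shows that $\Phi(\mathcal K)\subset\mathcal K$. The coefficients are bounded, so by the Burkholder–Davis–Gundy inequality the functions $\Phi g$ are uniformly $\frac12$-Hölder. They vanish at $0$. Hence $\Phi(\mathcal K)$ is relatively compact.

For continuity, take $\psi$ from (3) for the modulus $\sqrt r$. With $\zeta=\|g-\tilde g\|_\infty$, Itô's formula gives

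$$E|X^g_t-X^{\tilde g}_t|\le\varepsilon+T\big(\varepsilon+\kappa(\zeta)+\|\psi''\|_\infty\,\eta(\zeta)^2\big).$$

Let $\zeta\to0$ and then $\varepsilon\to0$. This proves continuity in $L^1$, uniformly in $t$. Every moment of $X^g_t$ is bounded uniformly in $g$ and $t$, so continuity in $L^p$ follows by interpolation. Schauder's theorem now gives a fixed point in $\mathcal K$. ∎

### Proof of Theorem 2

The hypotheses (H0)–(H3) hold because moduli are subadditive and $\mu\mapsto\int x^+\,\mu(dx)$ is $1$-Lipschitz for $W_1$.

Replace $\kappa,\rho,\eta$ by $\bar\kappa,\bar\rho,\bar\eta$, and drop the bars. For each small $r$, either $f(r)$ is unchanged or its new value is at least $\eta(1)r^{-1/2}$. So $\int_0^1\frac{dr}{rf(r)}$ is still finite.

Take $p=1$. Suppose that $g\ge h>0$ on $[s,t]$ and that $\Phi g(t)\le2h$. We show that

$$(t-s)f(h)\le130. \tag{12}$$

Write $X=X^g$. First,

$$(t-s)\kappa(h)\le EX_t\le2h. \tag{13}$$

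For $r\le t$ we have $EX_r\ge0$, and so $E|X_r|\le2EX_r^+\le4h$. Hence $P(|X_r|\le8h)\ge\frac12$.

Define $\chi$ by $\chi(0)=\chi'(0)=0$ and

$$\chi''(v)=\mathbf 1_{\{|v|\le8h\}}\big(\rho(|v|)+\eta(h)\big)^{-2}.$$

By concavity, $\rho(v)\ge v\rho(8h)/(8h)$ on $[0,8h]$. Integrating gives

$$\|\chi'\|_\infty\le\frac{8h}{\eta(h)(\rho(8h)+\eta(h))}\le\frac{8h}{\eta(h)(\rho(h)+\eta(h))}.$$

We apply Itô's formula to $\tilde\chi(v)=\chi(v)+\|\chi'\|_\infty v$. This is valid because $\tilde\chi'$ is Lipschitz. Since $\tilde\chi$ is nondecreasing and convex, the drift term and the second-order term are nonnegative at all times. On $[s,t]$ the second-order term is at least $\frac12\mathbf 1_{\{|X_r|\le8h\}}$. Also $\tilde\chi(0)=0$ and $\tilde\chi(v)\le2\|\chi'\|_\infty v^+$. Therefore

$$\frac{t-s}4\le E\tilde\chi(X_t)\le4h\|\chi'\|_\infty\le\frac{32h^2}{\eta(h)(\rho(h)+\eta(h))}. \tag{14}$$

Inequalities (13) and (14) give $(t-s)f(h)\le2+128$, which is (12).

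It follows that (11) holds with $h_n=2^{-n}$ and $\tau_n=131/f(h_n)$. These times are summable because

$$\frac{\log2}{f(h_n)}\le\int_{h_n}^{h_{n-1}}\frac{dr}{rf(r)}.$$

If $g$ is the fixed point from Lemma 9, then $X^g$ is the required solution. ∎

### Proof of Theorem 3

**(a)** Replace $\rho$ by $\bar\rho$, which preserves convergence of the integral. Take $\kappa(r)=r\wedge1$ and $\eta=0$.

We use the comparison theorem [6, Proposition 5.2.18]: scalar equations with the same $\frac12$-Hölder diffusion coefficient, ordered Lipschitz drifts and ordered initial values have ordered solutions. It gives $X^g\ge0$, so $\Phi g(t)=\|X^g_t\|_{L^p}$.

For $h\in(0,1)$ set

$$\epsilon=\frac{p-1}{2p},\qquad a=h^\epsilon,\qquad L=\frac{\rho(a)}a,\qquad\tau=\tau(h)=4h^\epsilon+\frac{8\log(1/h)}{L^2}.$$

Suppose that $g\ge h$ on $[s,t]$, where $t=s+2\tau$. Put $s'=s+\tau$ and $x=EX^g_{s'}$. Then $x\ge h\tau\ge4h^{1+\epsilon}$.

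Let $Z$ solve $dZ=\rho(|Z|)\,dB$ with $Z_{s'}=X^g_{s'}$. It is a martingale, and $0\le Z\le X^g$ by comparison. Let $\theta=\inf\{r\ge s':Z_r\ge a\}$. Before $\theta$ we have $\rho(Z)\ge LZ$. Hence

$$e^{L^2(r\wedge\theta-s')/8}\sqrt{Z_{r\wedge\theta}}$$

is a supermartingale. To see this, apply Itô's formula until $Z$ falls to $1/k$, and then use Fatou's lemma and the fact that $Z$ is absorbed at $0$.

Since $a\le1$ and $e^{-L^2\tau/4}\le h^2\le x/4$,

$$E[Z_t;\theta>t]\le E[\sqrt{Z_t};\theta>t]\le e^{-L^2\tau/8}\sqrt x\le x/2.$$

By optional stopping, $E[Z_\theta;\theta\le t]\ge x/2$. Thus

$$E(X^g_t)^p\ge EZ_t^p\ge EZ_{t\wedge\theta}^p\ge a^{p-1}x/2\ge h^{1+p\epsilon}=h^{p(1-\epsilon)}.$$

So (11) holds with $h_n=\exp(-(1-\epsilon)^{-n})$ and $\tau_n=2\tau(h_n)$. Let $a_n$ and $L_n$ be the corresponding values of $a$ and $L$. Since $\rho(r)/r\le L_n$ for $r\ge a_n$,

$$\int_{a_n}^{a_{n-1}}\frac{r\,dr}{\rho(r)^2}\ge\frac{\log(a_{n-1}/a_n)}{L_n^2}=\frac{\epsilon^2\log(1/h_n)}{L_n^2}.$$

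Hence $\sum_n\tau_n<\infty$, and Lemma 9 gives a nonzero solution.

**(b)** This is the usual $L^p$ argument; compare [5] for $p=2$. The triple of moduli $(0,\,0,\,r+\rho(r))$ satisfies $(*)$, and its function $f$ is $(1+\rho(r)/r)^2$.

Let $Y$ be the difference of two solutions with the same initial value. For $h\le1$ put $u(t)=\|Y_t\|_{L^p}$ and $F(t)=E(h^2+|Y_t|^2)^{p/2}$. The $W_p$-distance of the two laws is at most $u$. By Itô's formula and (2), $F$ is absolutely continuous, with

$$F'\le Cf(h^2)(1+u/h)^2F.$$

Since $u\le F^{1/p}\le h+u$, integrating the derivative of $F^{1/p}$ gives (5) with $w=u$ and $\ell=1$. Lemma 7 yields $u\equiv0$. ∎

## 7. Proof of Theorem 4

We use a supermartingale argument of the kind that is standard in stochastic stability theory [9].

Apply Itô's formula to $\psi(Y^i)$ with $\psi$ from (3), localise, and let $\varepsilon\to0$. This gives $d|Y^i|=\operatorname{sgn}(Y^i)\,dY^i$. Put $S_t=e^{-\int_0^t\gamma\,ds}|Y_t|_1$. The drift condition implies

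$$dS_t\le\lambda_t\,(ES_t)\,dt+dM_t$$

for a continuous local martingale $M$. By Fatou's lemma and Gronwall's inequality, $ES_t\le e^{A(t)}E|Y_0|_1$.

The function $e^{-A}(1+A)^{-2}$ is nonincreasing. So the nonnegative process $Z=e^{-A}(1+A)^{-2}S$ satisfies

$$dZ_t\le E|Y_0|_1\,\frac{\lambda_t}{(1+A(t))^2}\,dt+d\tilde M_t$$

for another continuous local martingale $\tilde M$. For every bounded stopping time $\theta$, localisation and Fatou's lemma give

$$EZ_\theta\le E|Y_0|_1\Big(1+\int_0^\infty\frac{dA}{(1+A)^2}\Big)\le2E|Y_0|_1.$$

Take $\theta=n\wedge\inf\{t:Z_t\ge c\}$ and let $n\to\infty$. ∎

## References

1. K. Bahlali, M. A. Mezerdi, B. Mezerdi, Stability of McKean–Vlasov stochastic differential equations and applications, *Stoch. Dyn.* 20 (2020).
2. M. Bergerhausen, P. Nikolaev, D. J. Prömel, Non-uniqueness for McKean–Vlasov SDEs with Hölder diffusion coefficients, arXiv:2610.15017.
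3. X. Huang, X. Wang, Path dependent McKean–Vlasov SDEs with Hölder continuous diffusion, *Discrete Contin. Dyn. Syst. Ser. S* 16 (2023), 982–998.
4. A. Kalinin, T. Meyer-Brandis, F. Proske, Stability, uniqueness and existence of solutions to McKean–Vlasov SDEs: a multidimensional Yamada–Watanabe approach, arXiv:2107.07838 (version of June 2024).
5. A. Kalinin, T. Meyer-Brandis, F. Proske, Stability, uniqueness and existence of solutions to McKean–Vlasov SDEs in arbitrary moments, arXiv:2205.02176.
6. I. Karatzas, S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
7. N. V. Krylov, A simple proof of the existence of a solution of Itô's equation with monotone coefficients, *Theory Probab. Appl.* 35 (1990), 583–587.
8. Z. Liu, Z. Liu, A criterion for the well-posedness of McKean–Vlasov stochastic differential equations, arXiv:2607.28078.
9. X. Mao, *Stochastic Differential Equations and Applications*, 2nd ed., Horwood, 2008.
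10. J. M. Swart, A 2-dimensional SDE whose solutions are not unique, *Electron. Commun. Probab.* 6 (2001), 67–71.
11. S. Watanabe, T. Yamada, On the uniqueness of solutions of stochastic differential equations II, *J. Math. Kyoto Univ.* 11 (1971), 553–563.
12. T. Yamada, On the successive approximation of solutions of stochastic differential equations, *J. Math. Kyoto Univ.* 21 (1981), 501–515.
13. T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic differential equations, *J. Math. Kyoto Univ.* 11 (1971), 155–167.
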